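\documentclass[10pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,stmaryrd,fullpage}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\tick}{\mathtt{tick}}
\newcommand{\zero}{\mathtt{0}}
\newcommand{\suc}{\mathtt{s}}
\newcommand{\nil}{[\,]}
\newcommand{\true}{\mathtt{tt}}
\newcommand{\false}{\mathtt{ff}}
\newcommand{\pout}[2]{\overline{#1}\langle #2\rangle}
\newcommand{\pserv}[2]{{!}#1(#2)}
\newcommand{\pmatch}[5]{\mathtt{match}~#1~\mathtt{with}~\{#2\mapsto #3\mid #4\mapsto #5\}}
\newcommand{\Nat}{\mathsf{Nat}}
\newcommand{\List}{\mathsf{List}}
\newcommand{\Bool}{\mathsf{Bool}}
\newcommand{\ch}{\mathsf{ch}}
\newcommand{\ich}{\mathsf{in}}
\newcommand{\och}{\mathsf{out}}
\newcommand{\serv}{\mathsf{serv}}
\newcommand{\iserv}{\mathsf{iserv}}
\newcommand{\oserv}{\mathsf{oserv}}
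\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\sub}{\sqsubseteq}
\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\newcommand{\adv}[2]{\langle #1\rangle_{-#2}}
\newcommand{\lc}{\mathrm{lc}}
\newcommand{\rl}[2]{\dfrac{#1}{#2}}
\newcommand{\midd}{\;\;\big|\;\;}

\title{A Short Proof of the Span Bound for Size Types in the Pi-calculus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

\paragraph{Context}
The \emph{span} of a concurrent program is its running time when there is no
limit on the number of processors. Baillot and Ghyselen~\cite{BG19} gave a type
system that bounds the span of $\pi$-calculus processes. Its types record the
sizes of data and the times at which channels are used. Their main theorem
\cite[Theorem~4]{BG19} says that a closed process typed with complexity $K$
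performs at most $K$ time reductions under maximal parallelism. Their proof
carries a typing derivation along the execution. Times in types are relative, so
the derivation has to be shifted and instantiated at communications, and rebuilt
whenever time passes. Inputs and outputs whose time has expired also have to be
removed, which calls for a simulation argument.

\paragraph{Approach}
We use the typing derivation only once, before the execution starts. Fix a
deadline $N$, and interpret a channel name by a \emph{contract}: the set of
messages that it may carry, each with an absolute date. A process can then be
read as a formula. Parallel composition is conjunction, restriction is an
existential quantifier, an output says that its message is in the contract, and
an input says that its continuation is valid for every message in the contract.
A tick says that the deadline has not been reached. Under this reading,
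congruent processes are equivalent formulas, and a communication is an instance
of modus ponens. The polymorphism and the complexity of a server type only serve
to describe a set of messages, so they play no part in the analysis of executions.

\paragraph{Contributions}
We prove the theorem of~\cite{BG19} for the same calculus, strategy and type
system. The proof occupies Section~\ref{s:proof} and relies on no earlier
result. One induction shows that typed processes are valid, and one invariant
shows that valid processes meet the deadline. No typing derivation is ever
transformed or inverted. Hence there are no weakening, strengthening, delaying or
substitution lemmas for typing, no case analysis of subtyping, no subject
reduction for types, and no discarding of processes. This also avoids a gap:
subject reduction, as stated in~\cite{BG19}, has a small counterexample
(Section~\ref{s:examples}). In Section~\ref{s:other} the same model gives the
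bound for the later definition of span by annotated processes.

\paragraph{Related Work}
The system of~\cite{BG19} builds on sized types~\cite{HPS96} and linear dependent
types~\cite{DLG11}. Earlier type systems for parallel time are due to
Kobayashi~\cite{Kob02} and to Das, Hoffmann and Pfenning~\cite{DHP18}. The
closest work to ours is the published version of Baillot and Ghyselen's
paper~\cite{BG21}, which contains the simplest previous proof that we know. It
defines the span by annotating processes with the number of ticks that precede
them, and proves that this new semantics preserves typing. The same method is
used for usage types in~\cite{BGK21}. It removes the need to discard processes,
but keeps the syntactic theory of typing derivations, which is what we dispense
with. The dates that we attach to threads are close to these annotations and to
the timestamps of~\cite{DHP18}.

The ingredients of our model are known in other settings. Proving soundness by
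interpreting types as sets goes back to Milner~\cite{Mil78}. From Castagna, De
Nicola and Varacca~\cite{CDV08} we take the view of a channel as the set of
values it may carry, the reading of input and output types as the two inclusions,
and the stratification by height. Our clauses for input and output are dated
versions of those in the control flow analysis of Bodei, Degano, Nielson and
Nielson~\cite{BDNN98}. Reading parallel composition and hiding as $\wedge$ and
$\exists$ is usual in concurrent constraint programming, see e.g.~\cite{BGM04}.
Recently, Moine, Westrick and Tassarotti~\cite{MWT26} proved span bounds for
fork-join programs in separation logic. What we add is the interpretation of
timed channel and server types by sets of dated messages, and the resulting proof.

\section{Pi-calculus with Ticks}
\label{s:calculus}

This section and the next recall the definitions of~\cite{BG19}, grouping the
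rules that have a common form. Variables $v$ are base type variables $x,y$ or
channel variables $a,b,c$, and a tilde denotes a sequence. Expressions and
processes are
\begin{align*}
e &:= v \midd \zero \midd \suc(e) \midd \nil \midd e::e' \midd \true \midd \false\\
P,Q &:= 0 \midd (P\mid Q) \midd (\nu a)P \midd a(\tilde v).P \midd \pserv{a}{\tilde v}.P
   \midd \pout{a}{\tilde e} \midd \tick.P\\
 &\qquad \midd \pmatch{e}{p_1}{P_1}{p_2}{P_2}.
\end{align*}
The pair of patterns $(p_1,p_2)$ is $(\zero,\suc(x))$, $(\nil,x::y)$ or
$(\true,\false)$, the last one giving if-then-else. The variables $\tilde x_j$ of
$p_j$ are bound in $P_j$. Processes are taken up to $\alpha$-renaming, and bound
variables are always chosen distinct from each other and from the free ones.

The relation $\equiv$ is the least congruence that makes $\mid$ associative and
commutative with unit $0$, and satisfies $(\nu a)(\nu b)P\equiv(\nu b)(\nu a)P$
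and $(\nu a)(P\mid Q)\equiv((\nu a)P)\mid Q$ for $a$ not free in $Q$. The
reduction $\to$ is the closure under $\mid$, $\nu$ and $\equiv$ of the axioms
\begin{align}
a(\tilde v).P\mid\pout{a}{\tilde e} &\;\to\; P[\tilde v:=\tilde e] \tag{R1}\\
\pserv{a}{\tilde v}.P\mid\pout{a}{\tilde e} &\;\to\; \pserv{a}{\tilde v}.P\mid P[\tilde v:=\tilde e] \tag{R2}\\
\pmatch{p_j[\tilde x_j:=\tilde e]}{p_1}{P_1}{p_2}{P_2} &\;\to\; P_j[\tilde x_j:=\tilde e]. \tag{R3}
\end{align}
The substitutions must be well formed: the two sequences have the same length,
and the channel variables are exactly the variables replaced by channel
variables. We call $P[\tilde v:=\tilde e]$, respectively
$P_j[\tilde x_j:=\tilde e]$, the \emph{continuation} of the axiom.

\begin{definition}[Threads and Redexes]
The \emph{threads} of $P$ are the occurrences of inputs, replicated inputs,
outputs, ticks and conditionals that lie only under $\mid$ and $\nu$. The names
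bound by restrictions outside the threads are the \emph{top names} of $P$. A
\emph{redex} of $P$ is a thread, or a pair of threads, forming the left-hand side
of an axiom.
\end{definition}

Any two threads can be put side by side using $\equiv$. So a process in normal
form for $\to$ has no redex.

\section{Size Types and Complexity}
\label{s:types}

\subsection{Time Reduction}

We write $P\Rightarrow Q$ when $Q$ is obtained from $P$ by simultaneously
replacing every thread $\tick.R$ by $R$.

\begin{definition}[Tick-Last Strategy]
\label{d:run}
A \emph{tick-last run} from $P$ with $n$ time reductions is a sequence
\[ P=P_0\to^*P_0'\Rightarrow P_1\to^*P_1'\Rightarrow\cdots\Rightarrow P_n\to^*Q \]
such that, for all $k<n$, $P_k'$ is in normal form for $\to$ and $P_{k+1}\neq P_k'$.
\end{definition}

In~\cite{BG19} the run is continued until $Q$ is a normal form with
$Q\Rightarrow Q$. We do not require this.

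\subsection{Type System}

\emph{Indices} $I,J,K$ are terms built from index variables $i,j,\dots$ and
symbols denoting functions on $\NN$, including addition and truncated
subtraction. A valuation $\rho$ of the index variables gives each index a value
$\rho(I)\in\NN$. Judgements depend on a set $\phi$ of index variables and a
finite set $\Phi$ of constraints $I\bowtie J$, where $\bowtie$ is a relation on
$\NN$. All their free index variables belong to $\phi$, and $(\phi,\tilde i)$ is
a disjoint union. We write $\phi;\Phi\vDash I\bowtie J$ when
$\rho(I)\bowtie\rho(J)$ for every valuation $\rho\vDash\Phi$. The prefix
$\phi;\Phi$ is omitted when it does not change. Types are
\begin{align*}
\B &:= \Nat[I,J]\midd\List[I,J](\B)\midd\Bool && \text{(base types)}\\
T &:= \B\midd\ch_I(\tilde T)\midd\ich_I(\tilde T)\midd\och_I(\tilde T) && \text{(channel types)}\\
 &\qquad\midd\forall_I\tilde i.\serv^K(\tilde T)\midd\forall_I\tilde i.\iserv^K(\tilde T)
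 \midd\forall_I\tilde i.\oserv^K(\tilde T) && \text{(server types)}.
\end{align*}
Channel and server types are together called \emph{name types}. The index $I$ is
their \emph{time}, and $\tilde i$ is bound in $K$ and $\tilde T$. We regard a
channel type as having $\tilde i$ empty and $K=0$, so that every name type has
\emph{parameters} $(I,\tilde i,K,\tilde T)$. The constructors
$\ch,\ich,\serv,\iserv$ are \emph{readable}, and $\ch,\och,\serv,\oserv$ are
\emph{writable}. A context $\Gamma$ gives base types to base type variables and
name types to channel variables.

\begin{definition}[Subtyping]
The relation $\phi;\Phi\vdash T\sub T'$ is generated by transitivity and the
following rules. It is extended pointwise to sequences and contexts.
\begin{itemize}
\item[(S1)] $\Bool\sub\Bool$. If $\vDash I'\le I$ and $\vDash J\le J'$, then
$\Nat[I,J]\sub\Nat[I',J']$, and $\List[I,J](\B)\sub\List[I',J'](\B')$ provided
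$\B\sub\B'$.
\item[(S2)] With unchanged parameters, $\ch$ is a subtype of $\ich$ and $\och$,
and $\serv$ is a subtype of $\iserv$ and $\oserv$.
\item[(S3)] Let $T,T'$ have the same constructor, and parameters
$(I,\tilde i,K,\tilde U)$ and $(I',\tilde i,K',\tilde U')$. Then $T\sub T'$ if
$\vDash I=I'$ and, under $(\phi,\tilde i);\Phi$,
\[ \tilde U\sub\tilde U' \text{ and } \vDash K'\le K \text{ if $T$ is readable},\qquad
   \tilde U'\sub\tilde U \text{ and } \vDash K\le K' \text{ if $T$ is writable}. \]
\end{itemize}
\end{definition}

\begin{definition}[Advancing Time]
For a base type, $\adv{\B}{I}=\B$. Let $T$ be a name type of time $J$. If
$\phi;\Phi\vDash J\ge I$, then $\adv{T}{I}$ is $T$ with time $J-I$. Otherwise
$\adv{T}{I}$ is defined only for the constructors $\serv$ and $\oserv$, and is
the $\oserv$ type with time $J-I$ and the same other parameters. The context
$\adv{\Gamma}{I}$ is obtained pointwise, dropping the undefined entries. A context
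is \emph{time invariant} if it contains only base types and $\oserv$ types whose
time $J$ satisfies $\vDash J=0$.
\end{definition}

Figure~\ref{f:typing} gives the rules for the judgements
$\phi;\Phi;\Gamma\vdash e:T$ and $\phi;\Phi;\Gamma\vdash P\lhd K$.

\begin{figure}[t]
\centering
\fbox{\begin{minipage}{0.97\linewidth}
\footnotesize
\begin{gather*}
\rl{v:T\in\Gamma}{\Gamma\vdash v:T}\qquad
\rl{}{\Gamma\vdash\zero:\Nat[0,0]}\qquad
\rl{\Gamma\vdash e:\Nat[I,J]}{\Gamma\vdash\suc(e):\Nat[I+1,J+1]}\qquad
\rl{e\in\{\true,\false\}}{\Gamma\vdash e:\Bool}\\[2mm]
\rl{}{\Gamma\vdash\nil:\List[0,0](\B)}\qquad
\rl{\Gamma\vdash e:\B\quad\Gamma\vdash e':\List[I,J](\B)}{\Gamma\vdash e::e':\List[I+1,J+1](\B)}\qquad
\rl{\Delta\vdash e:U\quad\Gamma\sub\Delta\quad U\sub T}{\Gamma\vdash e:T}\\[5mm]
\rl{}{\Gamma\vdash 0\lhd 0}\qquad
\rl{\Gamma\vdash P\lhd K\quad\Gamma\vdash Q\lhd K}{\Gamma\vdash P\mid Q\lhd K}\qquad
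\rl{\Gamma,a:T\vdash P\lhd K}{\Gamma\vdash(\nu a)P\lhd K}\qquad
\rl{\adv{\Gamma}{1}\vdash P\lhd K}{\Gamma\vdash\tick.P\lhd K+1}\\[2mm]
\rl{\Gamma\vdash a:\ich_I(\tilde T)\quad\adv{\Gamma}{I},\tilde v:\tilde T\vdash P\lhd K}
   {\Gamma\vdash a(\tilde v).P\lhd K+I}\qquad
\rl{\Gamma\vdash a:\och_I(\tilde T)\quad\adv{\Gamma}{I}\vdash\tilde e:\tilde T}
   {\Gamma\vdash\pout{a}{\tilde e}\lhd I}\\[2mm]
\rl{\Gamma,\Delta\vdash a:\forall_I\tilde i.\iserv^K(\tilde T)\quad
    (\phi,\tilde i);\Phi;\Gamma',\tilde v:\tilde T\vdash P\lhd K\quad
    \Gamma'\text{ time invariant}\quad\adv{\Gamma}{I}\sub\Gamma'}
   {\Gamma,\Delta\vdash\pserv{a}{\tilde v}.P\lhd I}\\[2mm]
\rl{\Gamma\vdash a:\forall_I\tilde i.\oserv^K(\tilde T)\quad
    \adv{\Gamma}{I}\vdash\tilde e:\tilde T\{\tilde J/\tilde i\}}
   {\Gamma\vdash\pout{a}{\tilde e}\lhd I+K\{\tilde J/\tilde i\}}\qquad
\rl{\Delta\vdash P\lhd K\quad\Gamma\sub\Delta\quad\vDash K\le K'}{\Gamma\vdash P\lhd K'}\\[2mm]
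\rl{\Gamma\vdash e:\Nat[I,J]\quad\phi;(\Phi,I\le0);\Gamma\vdash P\lhd K\quad
    \phi;(\Phi,J\ge1);\Gamma,x:\Nat[I-1,J-1]\vdash Q\lhd K}
   {\Gamma\vdash\pmatch{e}{\zero}{P}{\suc(x)}{Q}\lhd K}\\[2mm]
\rl{\Gamma\vdash e:\List[I,J](\B)\quad\phi;(\Phi,I\le0);\Gamma\vdash P\lhd K\quad
    \phi;(\Phi,J\ge1);\Gamma,x:\B,y:\List[I-1,J-1](\B)\vdash Q\lhd K}
   {\Gamma\vdash\pmatch{e}{\nil}{P}{x::y}{Q}\lhd K}\\[2mm]
\rl{\Gamma\vdash e:\Bool\quad\Gamma\vdash P\lhd K\quad\Gamma\vdash Q\lhd K}
   {\Gamma\vdash\pmatch{e}{\true}{P}{\false}{Q}\lhd K}
\end{gather*}
\end{minipage}}
\caption{Typing Rules of~\cite{BG19}}
\label{f:typing}
\end{figure}

\section{Validity and Complexity Bound}
\label{s:proof}

Throughout this section we fix a deadline $N\in\NN$. A \emph{date} is an element
of $\{0,\dots,N\}$.

\subsection{Processes as Formulas}

Messages may contain channels, so we build contracts by levels.

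\begin{definition}[Contracts and Values]
Let $\C_0=\emptyset$. Given $\C_h$, let $\W_h$ be the set of terms built with the
constructors $\zero,\suc,\nil,{::},\true,\false$ from the elements of $\C_h$,
seen as atoms. Let $\C_{h+1}$ be the set of all sets of pairs $(u,\tilde w)$,
where $u$ is a date and $\tilde w$ is a finite sequence in $\W_h$. The elements
of $\bigcup_h\C_h$ are the \emph{contracts}, and those of $\bigcup_h\W_h$ are the
\emph{values}.
\end{definition}

Both families increase with $h$. An \emph{environment} $\sigma$ maps every
variable to a value, and $\sigma(e)$ is the value obtained by replacing each
variable $v$ of $e$ by $\sigma(v)$. A value that is not a contract is considered
to have no elements.

\begin{definition}[Validity]
\label{d:valid}
For a date $t$, the relation $\sigma\Vdash_tP$, read ``$P$ is valid at $t$'', is
defined by recursion on $P$:
\begin{itemize}
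\item $\sigma\Vdash_t0$ always holds, and $\sigma\Vdash_tP\mid Q$ iff
$\sigma\Vdash_tP$ and $\sigma\Vdash_tQ$.
\item $\sigma\Vdash_t(\nu a)P$ iff $\sigma[a\mapsto C]\Vdash_tP$ for some contract $C$.
\item $\sigma\Vdash_t\tick.P$ iff $t<N$ and $\sigma\Vdash_{t+1}P$.
\item $\sigma\Vdash_t\pout{a}{\tilde e}$ iff $(u,\sigma(\tilde e))\in\sigma(a)$
for some $u\ge t$.
\item $\sigma\Vdash_ta(\tilde v).P$ iff every $(u,\tilde w)\in\sigma(a)$ with
$|\tilde w|=|\tilde v|$ satisfies $u\ge t$ and
$\sigma[\tilde v\mapsto\tilde w]\Vdash_uP$.
The clause for $\pserv{a}{\tilde v}.P$ is the same.
\item $\sigma\Vdash_t\pmatch{e}{p_1}{P_1}{p_2}{P_2}$ iff
$\sigma[\tilde x_j\mapsto\tilde w]\Vdash_tP_j$ whenever
$\sigma(e)=p_j[\tilde x_j:=\tilde w]$.
\end{itemize}
\end{definition}

The date $t$ should be seen as an upper bound on the time at which $P$ starts.
The clauses access variables only through $\sigma$. So, by an immediate induction
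on $P$ as in first-order logic, validity depends only on the values of the free
variables, is invariant under $\alpha$-renaming, and satisfies
\begin{equation}
\label{e:subst}
\sigma\Vdash_tP[\tilde v:=\tilde e]\iff\sigma[\tilde v\mapsto\sigma(\tilde e)]\Vdash_tP .
\end{equation}

\begin{lemma}[Congruence and Redexes]
\label{l:logic}
\leavevmode
\begin{enumerate}
\item If $P\equiv Q$, then $\sigma\Vdash_tP$ iff $\sigma\Vdash_tQ$.
\item Suppose that each thread $G$ of a redex satisfies $\sigma\Vdash_{t_G}G$.
Then its continuation $R$ satisfies $\sigma\Vdash_uR$ for some date
$u\ge\max_Gt_G$.
\end{enumerate}
\end{lemma}

\begin{proof}
For Point~1, the axioms of $\equiv$ are laws of $\wedge$ and $\exists$, and
validity is compositional. For Point~2, consider (R1) or (R2). The output gives a
pair $(u,\sigma(\tilde e))\in\sigma(a)$ with $u$ at least the date of the output.
The clause for the input, applied to this pair, says that $u$ is at least the
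date of the input and that $\sigma[\tilde v\mapsto\sigma(\tilde e)]\Vdash_uP$. For
(R3), take $u=t_G$ and $\tilde w=\sigma(\tilde e)$ in the clause for conditionals.
In both cases we conclude by~\eqref{e:subst}.
\end{proof}

\subsection{Types as Sets}

The \emph{height} $h(T)$ is $0$ for a base type. For a name type with parameters
$(I,\tilde i,K,\tilde U)$ it is one more than the largest height in $\tilde U$,
or $1$ if $\tilde U$ is empty. Subtyping, advancing time and substituting indices
all preserve heights.

\begin{definition}[Interpretation of Types]
\label{d:sem}
For a valuation $\rho$ and $t\in\NN$, we define
$\sem{T}_{\rho,t}\subseteq\W_{h(T)}$ by recursion on $T$.
Base types do not depend on $t$: $\Bool$ denotes $\{\true,\false\}$, $\Nat[I,J]$
denotes the numerals $\suc^m(\zero)$ with $\rho(I)\le m\le\rho(J)$, and
$\List[I,J](\B)$ denotes the lists of elements of $\sem{\B}_{\rho,t}$ with length
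in this same range.

For a name type $T$ with parameters $(I,\tilde i,K,\tilde U)$, let
$M_{\rho,t}(T)\in\C_{h(T)}$ be the set of pairs $(u,\tilde w)$ such that:
\begin{itemize}
\item $u=t+\rho(I)$ if $T$ is a channel type, and $u\ge t+\rho(I)$ if $T$ is a
server type;
\item for some $\rho'$ equal to $\rho$ outside $\tilde i$, we have
$\tilde w\in\sem{\tilde U}_{\rho',u}$ and $u+\rho'(K)\le N$.
\end{itemize}
Then $\sem{T}_{\rho,t}$ is the set of contracts $C\in\C_{h(T)}$ such that
\[ C\subseteq M_{\rho,t}(T)\ \text{ if $T$ is readable},\qquad\text{and}\qquad
   M_{\rho,t}(T)\subseteq C\ \text{ if $T$ is writable}. \]
Sequences of types denote products, and $\sigma\in\sem{\Gamma}_{\rho,t}$ means
that $\sigma(v)\in\sem{T}_{\rho,t}$ for all $v:T\in\Gamma$.
\end{definition}

In particular $M_{\rho,t}(T)\in\sem{T}_{\rho,t}$. Indices are used only through
their values. So, by induction on $T$, the set $\sem{T}_{\rho,t}$ depends on
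$\rho$ only at the free index variables of $T$, and
\begin{equation}
\label{e:index}
\sem{T\{\tilde J/\tilde i\}}_{\rho,t}=\sem{T}_{\rho[\tilde i\mapsto\rho(\tilde J)],t}.
\end{equation}

\begin{lemma}[Inclusions]
\label{l:incl}
Let $\rho\vDash\Phi$. The following hold for types, and hence for contexts.
\begin{enumerate}
\item If $\phi;\Phi\vdash T\sub T'$, then $\sem{T}_{\rho,t}\subseteq\sem{T'}_{\rho,t}$.
\item If $\adv{T}{I}$ is defined, then
$\sem{T}_{\rho,t}\subseteq\sem{\adv{T}{I}}_{\rho,t+\rho(I)}$.
\item If $T$ is a base type or an $\oserv$ type and $t\le u$, then
$\sem{T}_{\rho,t}\subseteq\sem{T}_{\rho,u}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Point~1 is by induction on the derivation, for all $\rho$ and $t$. Transitivity
and (S1) are clear, and (S2) keeps $M$ and drops one of the two conditions on
$C$. In (S3) the two times have the same value, and every $\rho'$ equal to $\rho$
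outside $\tilde i$ satisfies $\Phi$. So the premises and the induction hypothesis
give $M_{\rho,t}(T)\subseteq M_{\rho,t}(T')$ if $T$ is readable, and the reverse
inclusion if $T$ is writable. Thus the conditions on $C$ for $T$ imply those for $T'$.

Points~2 and~3 are trivial for base types. For a name type of time $J$, the set
$M$ depends on $t$ and $J$ only through the number $t+\rho(J)$. In Point~2 this
number becomes $t+\rho(I)+\rho(J-I)=t+\max(\rho(I),\rho(J))$. If
$\phi;\Phi\vDash J\ge I$, it is unchanged, as is the constructor, and the two sets
are equal. In the other case of Point~2, and in Point~3, we pass from a writable
server type to an $\oserv$ type and this number does not decrease. So $M$ can only
shrink, and the sole condition $M\subseteq C$ remains true.
\end{proof}

\begin{lemma}[Typing Implies Validity]
\label{l:sound}
Let $\rho\vDash\Phi$ and $\sigma\in\sem{\Gamma}_{\rho,t}$.
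\begin{enumerate}
\item If $\phi;\Phi;\Gamma\vdash e:T$, then $\sigma(e)\in\sem{T}_{\rho,t}$.
\item If $\phi;\Phi;\Gamma\vdash P\lhd K$ and $t+\rho(K)\le N$, then $\sigma\Vdash_tP$.
\end{enumerate}
\end{lemma}

\begin{proof}
Both points are by induction on the derivation, for all $\rho,\sigma,t$. For
Point~1, the rules for variables and constructors follow from
Definition~\ref{d:sem}, and the subtyping rule from Lemma~\ref{l:incl}(1). For
Point~2 we use the notation of Figure~\ref{f:typing}, and apply Point~1 to the
premises about expressions. The rules for $0$ and $\mid$ are immediate, and the
subtyping rule follows from Lemma~\ref{l:incl}(1).
\begin{itemize}
\item \textbf{Case} $(\nu a)P$. Apply the induction hypothesis to
$\sigma[a\mapsto M_{\rho,t}(T)]$.

\item \textbf{Case} $\tick.P$. We have $t+1+\rho(K)\le N$, so $t<N$. By
Lemma~\ref{l:incl}(2), $\sigma\in\sem{\adv{\Gamma}{1}}_{\rho,t+1}$, and the
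induction hypothesis gives $\sigma\Vdash_{t+1}P$.

\item \textbf{Case} $\pout{a}{\tilde e}$. The rule for channels is the rule for
servers with $\tilde i$ empty and $K=0$, so we treat them together. Let
$u=t+\rho(I)$ and $\rho'=\rho[\tilde i\mapsto\rho(\tilde J)]$. The hypothesis on
the complexity reads $u+\rho'(K)\le N$. By Lemma~\ref{l:incl}(2), Point~1
and~\eqref{e:index}, $\sigma(\tilde e)\in\sem{\tilde T}_{\rho',u}$. Hence
$(u,\sigma(\tilde e))$ belongs to the set $M_{\rho,t}$ of the type of $a$. This type
is writable, so the pair belongs to $\sigma(a)$.

\item \textbf{Case} $a(\tilde v).P$. Let $(u,\tilde w)\in\sigma(a)$. The type of
$a$ is readable, so $u=t+\rho(I)\ge t$ and $\tilde w\in\sem{\tilde T}_{\rho,u}$. We
have $u+\rho(K)\le N$ by hypothesis and $\sigma\in\sem{\adv{\Gamma}{I}}_{\rho,u}$
by Lemma~\ref{l:incl}(2). The induction hypothesis gives
$\sigma[\tilde v\mapsto\tilde w]\Vdash_uP$.

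\item \textbf{Case} $\pserv{a}{\tilde v}.P$. Let $(u,\tilde w)\in\sigma(a)$. The
type of $a$ is readable, so $u\ge t+\rho(I)\ge t$, and some $\rho'$ equal to $\rho$
outside $\tilde i$ satisfies $\tilde w\in\sem{\tilde T}_{\rho',u}$ and
$u+\rho'(K)\le N$. Points~2, 1 and~3 of Lemma~\ref{l:incl} give
\[ \sigma\in\sem{\Gamma}_{\rho,t}\subseteq\sem{\adv{\Gamma}{I}}_{\rho,t+\rho(I)}
\subseteq\sem{\Gamma'}_{\rho,t+\rho(I)}\subseteq\sem{\Gamma'}_{\rho,u}. \]
The variables $\tilde i$ are not free in $\Phi$ or $\Gamma'$. So the induction
hypothesis applies with $\rho'$ and $u$, and gives
$\sigma[\tilde v\mapsto\tilde w]\Vdash_uP$.

\item \textbf{Case} of conditionals. For integers and lists, the size $m$ of
$\sigma(e)$ lies between $\rho(I)$ and $\rho(J)$. If $m=0$, only the first pattern
matches, and $\rho\vDash I\le0$. If $m\ge1$, only the second pattern matches,
$\rho\vDash J\ge1$, and $\rho(I-1)\le m-1\le\rho(J-1)$. So the components of
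$\sigma(e)$ lie in the types given to the pattern variables. In both situations
the induction hypothesis applies to the matching branch. For booleans it applies
to both branches. \qedhere
\end{itemize}
\end{proof}

\subsection{Complexity Bound}

From here on, types are needed only to start the argument. A thread that waits for
a partner keeps its date while time passes, so its date may fall behind the clock.
The invariant says that such threads cannot move on their own.

\begin{definition}[Schedule]
\label{d:schedule}
A process $P$ is \emph{on schedule at $n$} if there are an environment $\sigma$
and, for each thread $G$ of $P$, a date $t_G$ with $\sigma\Vdash_{t_G}G$, such that
the following holds. Calling $G$ \emph{late} when $t_G<n$, no late thread starts
with a tick, and no redex of $P$ consists only of late threads.
\end{definition}

Here $\sigma$ also interprets the top names of $P$. Renaming them in $P$ and in
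$\sigma$ shows that their choice is irrelevant. The clauses for $\mid$ and $\nu$
give the following fact.
\begin{itemize}
\item[$(*)$] If $\sigma\Vdash_tR$, then we can change $\sigma$ on the top names of
$R$ so that all threads of $R$ are valid at $t$.
\end{itemize}
Since bound names are distinct, this change affects no thread outside $R$.

\begin{lemma}[Preservation of the Schedule]
\label{l:schedule}
Let $P$ be on schedule at $n$.
\begin{enumerate}
\item If $P\equiv Q$ or $P\to Q$, then $Q$ is on schedule at $n$.
\item If $P$ is in normal form for $\to$ and $P\Rightarrow Q$ with $Q\ne P$, then
$n<N$ and $Q$ is on schedule at $n+1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider one application of an axiom of $\equiv$. If it takes place outside the
threads, it leaves their multiset unchanged. Otherwise it takes place under the
guard of one thread. That thread keeps its guard, and keeps its validity by
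Lemma~\ref{l:logic}(1). In both cases the same environment and dates work.

If $P\to Q$, then by definition $P\equiv E[L]$ and $E[L']\equiv Q$, where
$L\to L'$ is an axiom and $E$ is a context built from $\mid$ and $\nu$. So we may
assume $P=E[L]$ and $Q=E[L']$. The threads of $L$ form a redex, so one of them is
not late. By Lemma~\ref{l:logic}(2), the continuation $R$ is valid at a date
$u\ge n$. Each thread of $Q$ is a thread of $P$ or a thread of $R$. The former keep
their dates, and the latter receive the date $u$ by $(*)$. No late thread has been
added, which proves Point~1.

For Point~2, each thread $G=\tick.R$ of $P$ is valid at $t_G\ge n$. So
$n\le t_G<N$, and $R$ is valid at $t_G+1\ge n+1$. There is such a thread because
$Q\ne P$, hence $n<N$. In $Q$, give the threads of each such $R$ the date $t_G+1$
by $(*)$, and let the other threads keep their dates. Only these other threads can
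be late at $n+1$. They do not start with a tick, and they contain no redex, since
they are threads of the normal form $P$.
\end{proof}

\begin{theorem}[Complexity Bound]
\label{t:main}
If $\phi;\Phi;\cdot\vdash P\lhd K$ and there is a tick-last run from $P$ with $n$
time reductions, then $\phi;\Phi\vDash K\ge n$.
\end{theorem}

\begin{proof}
Let $\rho\vDash\Phi$ and take $N=\rho(K)$. By Lemma~\ref{l:sound},
$\sigma\Vdash_0P$ for any $\sigma$. By $(*)$, $P$ is on schedule at $0$, as no
thread can be late at $0$. By Lemma~\ref{l:schedule} and induction on $k$, the
processes $P_k$ and $P_k'$ of Definition~\ref{d:run} are on schedule at $k$ for
all $k<n$. If $n\ge1$, Lemma~\ref{l:schedule}(2) applied to $P_{n-1}'$ gives
$n-1<N$. So $n\le\rho(K)$ in all cases.
\end{proof}

\section{Examples}
\label{s:examples}

We first illustrate the role of the strategy on a process from~\cite{BG19},
\[ (\nu a)\big(a().\tick.0\mid\pout{a}{}\mid\tick.0\big). \]
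It has complexity $1$, with $a:\ch_0()$. For $N=1$ this type denotes the single
contract $\{(0,())\}$, which makes the input and the output valid at date $0$
only. If time passed before they communicate, they would form a redex of late
threads, and the run could take two time reductions. The normal form hypothesis
of Lemma~\ref{l:schedule}(2) excludes exactly this.

The second example shows that $\to$ does not preserve typing, contrary to the
statement of \cite[Theorem~2]{BG19}. Take $\phi$ and $\Phi$ empty, and
\[ \Gamma=a:\ch_1(),\ b:\ch_1(),\ c:\forall_0.\oserv^0(\ch_0()),\qquad
   P=a().\pout{c}{b}\mid\pout{a}{}. \]
In $\adv{\Gamma}{1}$ both $b$ and $c$ have time $0$, so $\Gamma\vdash P\lhd1$. Now
$P\to\pout{c}{b}$, and this output is not typable in $\Gamma$. Indeed, subtyping
changes neither the time of a name type nor the times of its arguments. So $c$ has
time $0$ and expects an argument of time $0$, whereas $b$ has time $1$. The step
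that fails in~\cite{BG19} is the last item of the Delaying lemma: advancing the
type of $c$ by $1$ and then delaying it by $1$ turns its time from $0$ into $1$.
Our proof never moves a type back in time. For $N\ge1$ and
$\sigma\in\sem{\Gamma}_{\rho,0}$, we have $(1,\sigma(b))\in\sigma(c)$, so
$\pout{c}{b}$ is valid at date $1$.

\section{Other Results}
\label{s:other}

The model also covers the definition of span introduced in~\cite{BG21}, which we
take from \cite[Section~2]{BGK21} and specialise to our outputs without
continuation. Add processes $m:P$ for $m\in\NN$, with the congruence axioms
\[ 0:P\equiv P,\quad m:(P\mid Q)\equiv(m:P)\mid(m:Q),\quad
   m:(\nu a)P\equiv(\nu a)(m:P),\quad m:(m':P)\equiv(m+m'):P. \]
The reduction $\leadsto$ is the closure under $\mid$, $\nu$, annotations and
$\equiv$ of (R3), of $\tick.P\leadsto1:P$, and of
\begin{align*}
(m:a(\tilde v).P)\mid(m':\pout{a}{\tilde e})&\leadsto\max(m,m'):P[\tilde v:=\tilde e],\\
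(m:\pserv{a}{\tilde v}.P)\mid(m':\pout{a}{\tilde e})&\leadsto
(m:\pserv{a}{\tilde v}.P)\mid(\max(m,m'):P[\tilde v:=\tilde e]).
\end{align*}
The local complexity is given by $\lc(m:P)=m+\lc(P)$,
$\lc(P\mid Q)=\max(\lc(P),\lc(Q))$, $\lc((\nu a)P)=\lc(P)$, and $\lc(P)=0$
otherwise. The span of $P$ is the supremum of $\lc(Q)$ over all $P\leadsto^*Q$.

\begin{theorem}[Annotated Span]
If $\phi;\Phi;\cdot\vdash P\lhd K$ and $P\leadsto^*Q$, then
$\phi;\Phi\vDash K\ge\lc(Q)$.
\end{theorem}

\begin{proof}
Let $\rho\vDash\Phi$ and $N=\rho(K)$, so that $\sigma\Vdash_0P$ by
Lemma~\ref{l:sound}. Extend Definition~\ref{d:valid} by the clause:
$\sigma\Vdash_tm:R$ iff $t+m\le N$ and $\sigma\Vdash_{t+m}R$. The new congruence
axioms relate equivalent formulas, and Lemma~\ref{l:logic} holds with the same
proof. By induction on $R$, if $\sigma\Vdash_tR$ then $t+\lc(R)\le N$, and
$\sigma\Vdash_{t'}R$ for all $t'\le t$.

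Each axiom of $\leadsto$ preserves validity at every date. Indeed, $\tick.R$ and
$1:R$ have the same clause. For the other axioms, apply Lemma~\ref{l:logic}(2) and
lower the date $u$. The clauses for $\mid$, $\nu$ and annotations are monotone, so
$\leadsto$ preserves validity. Hence $\sigma\Vdash_0Q$, and $\lc(Q)\le N$.
\end{proof}

\end{document}
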